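\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title[Higher Gaussian maps for general Brill--Noether curves]%
{The rank of the higher Gaussian maps\\ for general Brill--Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a general line bundle in a Brill--Noether locus $W^r_d$ of a general curve of genus $g$. We prove that its Gaussian maps $\mu_{L,j}$ and $w_{L,j}$, $j\ge2$, have maximal rank if $h^0(L)\ge 2000j^2$ or $g\ge 5000\,h^0(L)$. For each $j$, and in particular for the 2nd Gaussian map, this covers all but finitely many triples $(g,r,d)$. The proof uses a degeneration to a chain of elliptic curves with two tails of higher genus.
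\end{abstract}

\maketitle

\section*{Introduction}

Let $L$ be a line bundle on a smooth projective curve $X$ of genus $g\ge2$, and let $V\subseteq H^0(L)$. Regard the elements of $V\otimes V$ as sections of $L\boxtimes L$ on $X\times X$. Denote by $I_k(V)$ the space of those which vanish to order at least $k$ on the diagonal and are symmetric for $k$ even, alternating for $k$ odd. Write $I_k(L)$ when $V=H^0(L)$. The leading term along the diagonal defines a map $I_k(L)\to H^0(L^{2}\otimes K_X^{k})$ with kernel $I_{k+2}(L)$. These are the \emph{Gaussian maps} of $L$. In the notation of \cite{CCM} they are
\[
\mu_{L,j}\colon I_{2j-2}(L)\to H^0(L^{2}\otimes K_X^{2j-2}),\qquad
w_{L,j}\colon I_{2j-1}(L)\to H^0(L^{2}\otimes K_X^{2j-1}).
\]
Thus $\mu_{L,1}$ is multiplication, $w_{L,1}$ is the Wahl map, and the \emph{2nd Gaussian map} $\mu_{L,2}$ is defined on the quadrics containing the image of $X$.

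Most results on their ranks concern the canonical bundle of a general curve. Ciliberto, Harris and Miranda \cite{CHM} proved that $w_{K,1}$ is onto for $g=10$ and $g\ge12$. Calabri, Ciliberto and Miranda \cite{CCM} proved that $\mu_{K,2}$ has maximal rank in every genus, and asked about the higher maps. Rios Ortiz \cite{RO} showed that the canonical Gaussian map with kernel $I_k$, $k\ge4$, is onto for $g>4k^2+2$.

The canonical bundle is one Brill--Noether locus among many, and the same question can be asked for each of them. For a general $L\in W^r_d(X)$, maximal rank of $\mu_{L,1}$ is the Maximal Rank Conjecture for quadrics, proved in \cite{Ba,JP}; see also \cite{La,LOTZ}. Farkas \cite{Fa} obtained injectivity results for $w_{L,1}$. For $j\ge2$, the surjectivity criteria of \cite{BEL,Pa} require a degree of the order of $jg$. They do not reach special line bundles, nor the range in which source and target have about the same dimension.

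We extend the maximal rank property of \cite{CCM} to all Brill--Noether loci and all orders, apart from finitely many cases in each order.

\begin{theorem}\label{main}
Let $j\ge2$, $r\ge1$ and $0\le (r+1)(g-d+r)\le g$. Let $X$ be a general curve of genus $g\ge2$ and let $L\in W^r_d(X)$ be general. If
\[
r+1\ge 2000\,j^2\qquad\text{or}\qquad g\ge 5000\,(r+1),
\]
then $\mu_{L,j}$ and $w_{L,j}$ have maximal rank.
\end{theorem}

When $W^r_d(X)$ is finite, the statement applies to all of its points.

\begin{corollary}
For $X$ and $L$ general as above:
\begin{enumerate}[(a)]
\item if $h^1(L)\ge5000$, then $\mu_{L,j}$ and $w_{L,j}$ have maximal rank for every $j\ge2$;
\item if $g\ge10^7j^2$, they have maximal rank for all $r$ and $d$;
\item for all but finitely many $(g,r,d)$, the map $\mu_{L,2}$ is injective if $\binom{r+2}{2}\le 4d+2g-2$ and surjective if $\binom{r+2}{2}\ge 4d+2g-2$.
\end{enumerate}
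\end{corollary}

For $L=K_X$ the inequality in (c) changes direction between $g=17$ and $g=18$, as in \cite{CCM}. Our constants are far from optimal. In particular, we do not recover the low genera of \cite{CCM} or improve the bound of \cite{RO} for the canonical bundle itself.

Some hypothesis is necessary. Let $g=2$ and $d=10$, so that $\mu_{L,2}$ goes from a space of dimension $26$ to one of dimension $23$. If $\omega_1,\omega_2$ is a basis of $H^0(K_X)$, the kernel contains the $4$-dimensional space $(\omega_1\otimes\omega_2-\omega_2\otimes\omega_1)^2\, I_2(L\otimes K_X^{-2})$, so the rank is not maximal. We expect that a lower bound on $g$ independent of $j$ suffices, but we do not prove this.

The proof is by limit linear series on a chain of curves, set up in \S\ref{chains}. As in \cite{EH1,Fa,LOTZ}, the order of a tensor at the nodes is monotone along the chain. We also keep track of the space of its possible initial forms. In \S\ref{equations} we find the conditions which an elliptic component imposes on these forms, and degenerate its theta functions to exponentials. A degeneration of this kind is used for plane interpolation in \cite{OAI}. In \S\ref{flexible} we show that the conditions imposed by successive components are independent. The ends of the chain need tails of higher genus, which are treated in \S\ref{ends}. In \S\ref{induction} we order the components so that no condition is wasted. This bookkeeping is in the spirit of the Horace method \cite{AH}; for nonspecial $L$, a link with plane interpolation goes back to \cite{CK}. An elementary count of real zeros is left to the Appendix.

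\medskip
We work over $\C$.

\section{Gaussian maps for a chain of curves}\label{chains}

Fix $k=2m+\epsilon\ge4$, with $\epsilon\in\{0,1\}$, and write $I=I_k$. Put
\[
\kappa=\binom k2,\quad \kappa'=\binom{k-1}2,\quad N=r+1,\quad s=g-d+r,\quad \rho=g-Ns.
\]
Note that $\kappa\ge6$, $\kappa'-1\ge\kappa/3$ and $k\le2\kappa/3$. The expected dimension of $I(L)$ is
\[
e=\binom{N+1-\epsilon}{2}-\sum_{\substack{0\le i\le k-2\\ i\equiv k\ (2)}}\bigl(2d+(2i-1)(g-1)\bigr)
=\binom{N+1-\epsilon}{2}-2md-(\kappa-2m)(g-1).
\]

Consider a refined limit $g^r_d$, with aspects $V_Z$, on a chain of smooth curves $Z$. Let $P$ and $Q$ be the left and right attaching points of a component. An elliptic component at an end of the chain carries a marked point in place of the missing node. At a node, let $g^-$ and $g^+$ be the genera to its left and to its right. The \emph{level} of a section at this node is $\ord_P-g^-$ on the right component and $d-g^--\ord_Q$ on the left one. Both sides give the same set $\Pi$ of $N$ levels. It is $\{0,\dots,N-1\}$ at the beginning of the chain and $\{-s,\dots,N-1-s\}$ at the end.

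On an elliptic component we take $P-Q$ non-torsion, and we use the standard series of two kinds, which we call \emph{steps}. In a \emph{neutral} step the line bundle is general and $\Pi$ does not change. In a \emph{special} step one element $\alpha+1\in\Pi$ is replaced by $\alpha\notin\Pi$. Explicit bases are given in \S\ref{equations}. There are $\rho$ neutral and $Ns$ special steps.

We record the special steps in a rectangle with $s$ columns and rows $0,\dots,N-1$. The rows correspond to the elements of $\Pi$ in increasing order, and lowering an element fills the next box of its row. This is allowed in row $i$ if $i=0$ or row $i-1$ has more filled boxes. \emph{Column order} means that the columns are filled one after the other.

The first $n$ steps may be replaced by a \emph{tail}. This is a general pointed curve $(Y,Q)$ of genus $n$, with $V_Y=H^0(M((N-1)Q))$ up to base points at $Q$; levels are then pole orders at $Q$. We take either $M$ general of degree $n$, which replaces $n$ neutral steps, or $M=K_Y((2-n)Q)$ with $n<N$, which replaces $n$ boxes of the first column. Reversing the chain sends a level $a$ to $d-g-a$ and rotates the rectangle. So every construction has a mirror image, and we may also use a tail at the right end.

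All these components satisfy the pointed Brill--Noether theorem \cite[\S1]{EH3}, so the variety of limit series has the expected dimension. By the smoothing theorem \cite[Theorem 3.4]{EH2}, our series deform to the general nearby smooth curve, also with prescribed ramification at a marked point. The $g^r_d$'s on general curves form a single irreducible family \cite{FL,Gi,EH4}. By semicontinuity, it is enough to bound $\dim I(V)$ for the generic fibre $V$ of such a smoothing over a disc with coordinate $t$.

Let $S_w=S_w(\Pi)$ be the space of forms $\sum_{a+b=w}c_{ab}x^ay^b$ with $a,b\in\Pi$ and $c_{ba}=(-1)^kc_{ab}$, and let $n_w=\dim S_w$. Let $\Lambda_w\subseteq S_w$ be the subspace of forms divisible by $(x-y)^k$. It is defined by the vanishing of the moments
\[
M_i(c)=\sum c_{ab}(a-b)^{2i+\epsilon}
\]
for $0\le i<m$, so $\dim\Lambda_w=\max(0,n_w-m)$.

A nonzero $F\in I(V_Z)$ has a lowest homogeneous part at $(P,P)$ and one at $(Q,Q)$. Writing the exponents as levels, we get its \emph{$P$-form} and its \emph{$Q$-form}. Each lies in some $\Lambda_w$, and their degrees are the \emph{$P$-level} and the \emph{$Q$-level} of $F$. A \emph{thread} on a chain is a choice of a nonzero $F_Z\in I(V_Z)$ for each component, subject to the following condition at each node: the $Q$-level on the left is at most the $P$-level on the right, and if they are equal then the two forms are proportional.

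\begin{lemma}\label{thread}
The limits of a nonzero $F\in I(V)$ on the components form a thread.
\end{lemma}

\begin{proof}
Let the family be $xx'=t^\ell$ near a node, with $x$ a coordinate on the right component. On the square of the annulus write $F=\sum c_{ab}(t)x^ay^b$, in a frame for which the exponents are levels. The right limit consists of the terms minimizing $\ord_tc_{ab}$. The left limit consists of those minimizing $\ord_tc_{ab}+\ell(a+b)$. Hence no term on the left has larger degree $a+b$ than a term on the right. If a degree occurs on both sides, the same terms of that degree occur, with the same leading coefficients.
\end{proof}

At a node put
\begin{align*}
e^-(w)&=\sum_{i\le w}n_i-m(w+1)+\tfrac12(\kappa-m)-\kappa g^-, & u^-(w)&=w-2\min\Pi+1,\\
e^+(w)&=\sum_{i\ge w}n_i-m(2d-2g-w+1)+\tfrac12(\kappa-m)-\kappa g^+, & u^+(w)&=2\max\Pi-w+1.
\end{align*}
The two lines are mirror images, and $e^-(w)+e^+(w+1)=e$. Let $u=u^+(w)\ge0$, and let $c$ be the number of incomplete columns. If $\Pi$ contains the $u$ consecutive integers ending with $\max\Pi$, then counting pairs gives
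\begin{equation}\label{count}
e^+(w)=\lfloor (u-k+1)^2/4\rfloor+2mc-\kappa g^+.
\end{equation}
Each of these integers which is missing from $\Pi$ lowers $e^+(w)$ by at most $u$. It follows that
\begin{equation}\label{estimate}
\begin{gathered}
\text{if $u\ge34\kappa$ and at most five are missing, then}\\
n_w,\,n_{w+1}\ge5\kappa\quad\text{and}\quad e^+(w+1)\ge u^2/8-\kappa g^+.
\end{gathered}
\end{equation}

A \emph{front} at a node is a pair $(w,A)$, where $A\subseteq\Lambda_w$ is a subspace. We set
\[
\chi(w,A)=\dim A+e^+(w+1)=e+\dim A-e^-(w).
\]
A tensor is \emph{beyond} $(w,A)$ at $P$ if its $P$-level exceeds $w$ or its $P$-form lies in $A$, and similarly at $Q$. Along a thread this property passes from $Q$ to the next $P$. At $P$ it is a linear condition. At the marked point at the beginning of a chain of elliptic curves, every tensor is beyond $(k-1,0)$, and $\chi(k-1,0)=e$.

\begin{lemma}\label{discard}
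Suppose that all threads coming from a subspace $W\subseteq I(V)$ are beyond $(w,A)$ at a point $P$. Let $(w',A')$ be another front there. Assume either $w'=w$ and $A'\subseteq A$, or $w'>w$ and $n_i\ge m$ for $w<i\le w'$. Then $W$ has a subspace of codimension at most $\chi(w,A)-\chi(w',A')$ all of whose threads are beyond $(w',A')$ at $P$.
\end{lemma}

\begin{proof}
The flat limit of $W$ on the component containing $P$ has dimension $\dim W$. Filtering it by $P$-level shows that its elements beyond $(w',A')$ form a subspace of at most the stated codimension. Lift a basis of this subspace to $W$.
\end{proof}

\section{Elliptic components: the equations}\label{equations}

Let $E=\C/(2\pi i\Z+4\Z\log q)$, with $0<|q|<1$, $P=0$ and $Q=\delta$. Put
\[
\theta(x)=\sum_{n\in\Z+1/2}(-1)^{n-1/2}q^{2n^2}e^{nx},\qquad
\vartheta_i(x)=\sum_{l\equiv i\ (2)}q^{l^2}e^{lx}\quad(i=0,1).
\]
Multiplying the series gives
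\begin{equation}\label{addition}
\theta(S+T)\theta(S-T)=\vartheta_1(S)\vartheta_0(T)-\vartheta_0(S)\vartheta_1(T)=2q(\cosh S-\cosh T)+O(q^2).
\end{equation}
Up to a twist at $P$ and $Q$, the aspect $V_E$ has the basis
\[
f_a=h^a\,\theta(x-z_a),\quad a\in\Pi,\qquad\text{where } h=\frac{\theta(x)}{\theta(x-\delta)},\quad z_a=z_0+a\delta .
\]
In a neutral step $z_0$ is general, and $f_a$ has level $a$ at both points. In a special step $z_a=(a-\alpha)\delta$. The only change is then that $f_{\alpha+1}=f_\alpha$ has $P$-level $\alpha+1$ and $Q$-level $\alpha$. We denote by $\Pi'$ the set of levels at $Q$.

Let $\nu_w\in\{0,1\}$ be the number of basis tensors $f_a\otimes f_b+(-1)^kf_b\otimes f_a$ with $P$-level $>w$ and $Q$-level $\le w$. Then
\begin{equation}\label{change}
\text{a step changes $e^-(w)$ by $\nu_w-\kappa$.}
\end{equation}
A tensor whose $Q$-level is smaller than its $P$-level has the shape $f_\alpha\otimes f\pm f\otimes f_\alpha$. Such a tensor cannot vanish doubly on the diagonal unless it is zero. Therefore
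\begin{equation}\label{nodrop}
\text{on $I(V_E)$ the $Q$-level is at least the $P$-level.}
\end{equation}
For $A\subseteq\Lambda_w(\Pi)$, let $\K(A)$ be the space of $F\in I(V_E)$ which are beyond $(w,A)$ at $P$ and have $Q$-level at most $w$. By \eqref{nodrop}, taking $P$-forms embeds $\K(A)$ in $A$, and taking $Q$-forms embeds it in $\Lambda_w(\Pi')$. We call the latter image the \emph{output} of $A$.

A special step is \emph{exceptional} at level $w$ if $w=2\alpha+1$. For any other step, the tensors of symmetry $(-1)^k$ with $P$-level $\ge w$ and $Q$-level $\le w$ are uniquely written as
\[
F=\sum_{a+b=w}\gamma_{ab}f_a\otimes f_b,\qquad \gamma\in S_w(\Pi\cup\Pi').
\]
Put $v=a-b$, $T=v\delta/2$ and $\zeta=z_0+w\delta/2$. Up to common factors, the parts of degree $w$ of $F$ at $P$ and at $Q$ have coefficients
\begin{equation}\label{forms}
\theta(\zeta+T)\theta(\zeta-T)\gamma_{ab}\qquad\text{and}\qquad
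\theta(\zeta-\delta+T)\theta(\zeta-\delta-T)\gamma_{ab}.
\end{equation}
The $\gamma$'s for which the first of these lies in $A$ form a space $\tilde A$ of dimension $\dim A+\nu_w$.

\begin{lemma}\label{eqs}
For a step which is not exceptional, $F\in I(V_E)$ if and only if $\sum\gamma_{ab}G(T)=0$ for all $G$ in a space $\G_q$ of dimension $\kappa+m$. These equations have rank at most $\kappa$ on $\tilde A$. The space $\G_q$ has a basis which is holomorphic in $q$ for $|q|<1$, and $\G_0$ is spanned by the functions
\[
G_{l,p}=T^pe^{lT}+(-1)^k(-T)^pe^{-lT},\qquad l,p\ge0,\quad l+p<k.
\]
\end{lemma}

\begin{proof}
Put $x=\sigma+\tau$, $y=\sigma-\tau$ and $U_i(\tau,\eta)=\sum\gamma_{ab}e^{v\eta}\vartheta_i(\tau-T)$. By \eqref{addition}, near a general point of the diagonal $F$ is a unit times
\[
\vartheta_1(\sigma-\zeta)U_0(\tau,\eta)-\vartheta_0(\sigma-\zeta)U_1(\tau,\eta),\qquad
\eta=\tfrac12\log\frac{h(x)}{h(y)}=\tau\psi(\sigma)+O(\tau^3),
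\]
where $\psi=h'/h$. If the lowest homogeneous part of $(U_0,U_1)$ cancelled in this expression, then $(\vartheta_1/\vartheta_0)(\sigma-\zeta)$ would be a rational function of $\psi(\sigma)$. These are elliptic functions of degree two, with involutions $\sigma\mapsto2\zeta-\sigma$ and $\sigma\mapsto\delta-\sigma$. The involutions differ because the step is not exceptional, so there is no cancellation.

Hence $F\in I(V_E)$ if and only if $U_0$ and $U_1$ vanish to order $k$ at the origin. This gives the equations with $G=T^p\vartheta_i^{(n)}(T)$, $p+n<k$. By symmetry only those with $p+n\equiv k\pmod2$ are nontrivial, and there are $\kappa+m$ of them. By \eqref{addition} and \eqref{forms}, the $m$ independent functions $T^p\theta(\zeta+T)\theta(\zeta-T)$, with $p<k$ and $p\equiv k\pmod 2$, lie in their span and give equations which vanish on $\tilde A$.

Fix $p$ and $i$. The corresponding functions span the space of series
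\[
T^p\sum_{l\equiv i\ (2)}R(l)q^{l^2}e^{lT},
\]
where $R$ is a polynomial of degree $\le k-p-2$ with the parity of $k-p$. Such an $R$ can be prescribed freely at the first $\lfloor(k-p)/2\rfloor$ values $l\ge0$ with $l\equiv i$, omitting $l=0$ if $R$ is odd. Take the Lagrange basis for these values and divide each member by its $q^{l^2}$. This gives the required basis.
\end{proof}

So any rank condition which holds at $q=0$ holds for general parameters. At $q=0$ we may replace the factors in \eqref{forms} by $\cosh T-\cosh\zeta$ and $\cosh T-\cosh(\zeta-\delta)$. For a neutral step we may further let $\zeta\to\infty$, and replace both by $1$.

In a special step, a pair $a,b\in\Pi$ with $a+b=w$ \emph{straddles} if $a<\alpha<b$. A step is \emph{good} at level $w$ if it is neutral, or if it is not exceptional and at most $\kappa'$ pairs straddle. If $w\in\{2\alpha,2\alpha+1\}$, all pairs straddle. Hence, when $n_w>\kappa'$, a step with at most $\kappa'$ straddling pairs is exceptional neither at $w$ nor at $w+1$.

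\begin{proposition}\label{absorb}
Fix any subspace $A\subseteq\Lambda_w$, and take a step with general parameters. If it is not exceptional, then $\dim\K(A)\le\max(0,\dim A+\nu_w-\kappa')$. If it is good, then $\dim\K(A)=\max(0,\dim A+\nu_w-\kappa)$.
\end{proposition}

\begin{proof}
Set $q=0$ and let $\delta\to+\infty$. Consider a special step, and put $v_*=|w-2\alpha|$. As coordinates, indexed by $v\ge0$, use the coefficients of the $P$-form, together with $e^{\delta v_*/2}\gamma_{\alpha,w-\alpha}$ if $\nu_w=1$. In these coordinates $\tilde A$ does not depend on $\delta$. Up to nonzero row factors and constant column factors, the equation given by $G_{l,p}$, $l\ge1$, has entries asymptotic to
\[
v^p\exp\bigl(\tfrac\delta2(lv-\max(v,v_*))\bigr).
\]

Let $b=\min(\dim\tilde A,\kappa)$ if the step is good, and $b=\min(\dim\tilde A,\kappa')$ otherwise. Select $b$ rows, taking the largest $l$ first and, for given $l$, the smallest $p$ first. Let $l_1\le\dots\le l_b$ be their values of $l$. By the rearrangement inequality, the minor on the columns $v'_1<\dots<v'_b$ is asymptotic to a nonzero product of Vandermonde determinants times
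\begin{equation}\label{growth}
\exp\Bigl(\tfrac\delta2\sum_i\bigl(l_iv'_i-\max(v'_i,v_*)\bigr)\Bigr).
\end{equation}

Choose a $b$-dimensional subspace of $\tilde A$, and an echelon basis of it whose last nonzero coordinates are $v_1<\dots<v_b$. Its Pl\"ucker coordinate at $(v_i)$ is nonzero, and the one at $(v'_i)$ vanishes unless $v'_i\le v_i$ for all $i$. The $i$-th summand in \eqref{growth} is strictly increasing for $v'_i\le v_i$. This is clear if $l_i\ge2$. If $l_i=1$, then $i\le b-\kappa'$ and the step is good. At most $\kappa'$ columns then have $v>v_*$, so $v_i\le v_*$, as required.

Thus the Cauchy--Binet expansion has a unique dominant term, and the rank on $\tilde A$ is at least $b$. For a neutral step the same argument applies with the terms $\max(v,v_*)$ omitted.
\end{proof}

\section{Elliptic components: flexible subspaces}\label{flexible}

Steps which are not good cannot be avoided. For them we need a restriction on $A$. We define \emph{flexible} subspaces $B\subseteq\Lambda_w(\Pi)$ by induction on the dimension. Every $B$ with $\dim B<\kappa$ is flexible. A larger $B$ is flexible if, for every non-exceptional step starting from $\Pi$ and for general parameters, the output of $B$ has dimension $\dim B+\nu_w-\kappa$ and is flexible. By induction, flexibility is Zariski open in the Grassmannian. By Lemma \ref{eqs}, for each step it suffices to check the condition at one value of the parameters, and $q=0$ is allowed.

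To $c\in S_w$ associate the rational function
\[
R_c(\xi)=\sum\frac{c_{ab}(a-b)^\epsilon}{\xi-(a-b)^2}=\sum_{i\ge0}M_i(c)\,\xi^{-i-1}.
\]
This identifies $S_w$ with the space of rational functions which vanish at infinity and have at most simple poles, at $n_w$ given points. Call $B\subseteq\Lambda_w$ \emph{standard} if it corresponds to $R\cdot\C[\xi]_{<b}$ for some rational function $R$ and some $b$. The nonzero elements of a standard space have consecutive orders at infinity, and those of order at least a given number form a standard space again. The space $\Lambda_w$ is standard, so it has standard subspaces of every dimension.

\begin{proposition}\label{standard}
Standard subspaces are flexible.
\end{proposition}

We need a lemma. For $G\in\G_0$ and $i\ge-1$, let $\beta_i(G)$ be the coefficient of $T^{2i+\epsilon}$ in the Laurent series of $G/(\cosh T-1)$. For $i\ge0$ let $\beta_i^0(G)$ be the same coefficient in $G$.

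\begin{lemma}\label{minors}
Let $n\ge m$. Each of the following lists consists of $\kappa$ independent functionals on $\G_0$:
\[
\beta^0_n,\dots,\beta^0_{n+\kappa-1};\qquad \beta_n,\dots,\beta_{n+\kappa-1};\qquad \beta_{-1},\beta_n,\dots,\beta_{n+\kappa-2}.
\]
\end{lemma}

\begin{proof}
Consider a relation with real coefficients $b_i$, and write
\[
\Phi(t)=\sum_{i\ge n}\frac{b_i\,t^{2i+\epsilon}}{(2i+\epsilon)!}=t^{2n+\epsilon}f(t^2).
\]
The corresponding combination of Taylor coefficients of $G_{l,p}$ is $2\Phi^{(p)}(l)$. For the first list, $f$ therefore vanishes to order $k-l$ at $l^2$ for $1\le l<k$. Since $\deg f<\kappa$, we get $f=0$.

For the other two lists, note that $\G_0/(\cosh T-1)$ contains $G_{l,p}$ for $l+p\le k-2$. So $f=f_+f_-$, where $f_+$ has degree $\kappa'$ and only positive roots. Moreover $\deg f_-<k-1$ for the second list, and $\deg f_-<k-2$ for the third.

The space $\G_0/(\cosh T-1)$ also contains the functions $H_p$, $0\le p\le k-2$, defined below. With $\varphi(t)=1/(e^t-1)$, put
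\[
\begin{array}{lll}
H_p=T^p\coth(T/2), & W_p=\varphi^{(p)} & \text{if } p\not\equiv k\pmod2,\\[2pt]
H_p=(T^p\coth(T/2))', & W_p=t\varphi^{(p)} & \text{if } p\equiv k\pmod2.
\end{array}
\]
Only $H_0$ has a pole at $0$. For odd $l>0$, the coefficient of $T^l$ in $\coth(T/2)$ is
\[
\frac{4(-1)^{(l-1)/2}}{(2\pi)^{l+1}\,l!}\int_0^\infty t^l\varphi(t)\,dt.
\]
Apply the relation to $H_p$ and integrate by parts $p$ times. There are no boundary terms, since $2n+\epsilon\ge k$. We get
\[
\int_0^\infty t^{2n+\epsilon}f(-t^2/4\pi^2)\,W_p(t)\,dt=0,
\]
for $0\le p\le k-2$ in the case of the second list, and for $1\le p\le k-2$ in the case of the third.

In both cases this is a square linear system for the coefficients of $f_-$. Up to a nonzero constant, its determinant is the integral over $0<t_1<t_2<\cdots$ of
\[
\det\bigl(W_p(t_i)\bigr)\prod_{i<i'}(t_{i'}^2-t_i^2)\prod_it_i^{2n+\epsilon}f_+(-t_i^2/4\pi^2).
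\]
By Lemma \ref{cheb} in the Appendix, the integrand never vanishes. Hence $f=0$. For the third list, applying the relation to $H_0$ then gives $b_{-1}=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{standard}]
Let $B$ be standard with $\dim B\ge\kappa$. We set $q=0$ and show that, as $\delta\to0$, the output has the right dimension and tends to a standard space. Induction and openness then finish the proof.

Consider a special step. Put $\xi_P=(w-2\alpha)^2$ and $\xi_Q=(w-2\alpha-2)^2$. Write $\cosh T-\cosh\zeta=(T^2-\zeta^2)J(T,\zeta)$, where $J$ is even in each variable and $J(0,0)\ne0$. Use the coordinates $\gamma'_{ab}=J(T,\zeta)\gamma_{ab}$. The $P$-form is then proportional to $c=((v^2-\xi_P)\gamma'_{ab})$, so $\tilde B$ does not depend on $\delta$, and
\[
R_c=(\xi-\xi_P)R_{\gamma'}-M_0(\gamma').
\]

Let $\tilde B_0\subseteq\tilde B$ be defined by $M_0(\gamma')=0$. If $\nu_w=1$, a pole of $R_{\gamma'}$ at $\xi_P$ is allowed, and $\tilde B_0$ consists of all $R_c/(\xi-\xi_P)$ with $c\in B$. If $\nu_w=0$, it consists of those with $R_c(\xi_P)=0$. In both cases it is standard. So it has a basis $\gamma^{(n)},\gamma^{(n+1)},\dots$, with $n\ge m$, such that the first nonzero moment of the $P$-form of $\gamma^{(i)}$ is $M_i=1$. If $\tilde B_0\ne\tilde B$, we put in front of this basis a vector $\gamma^{(-1)}\in\tilde B$ with $M_0(\gamma^{(-1)})=1$.

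For $G\in\G_0$ expand
\[
G/J=T^\epsilon\Bigl(\beta_{-1}(G,\zeta)+(T^2-\zeta^2)\sum_{i\ge0}\beta_i(G,\zeta)T^{2i}\Bigr).
\]
The coefficients are holomorphic near $\zeta=0$, and $\beta_i(G,0)=\beta_i(G)$. Since $T=v\delta/2$ and $\zeta=(w-2\alpha)\delta/2$, the equation given by $G$ takes on $\gamma^{(i)}$ the value
\[
(\delta/2)^{2i+2+\epsilon}\bigl(\beta_i(G)+O(\delta)\bigr).
\]
By Lemma \ref{minors}, the first $\kappa$ columns of this matrix are independent for small $\delta\neq0$. By Lemma \ref{eqs} they span the others. The powers of $\delta$ increase with $i$, so the kernel tends to the span of the basis vectors after the first $\kappa$. This is a standard subspace of $\tilde B_0$. On it, the limit of the rescaled $Q$-form map is multiplication of $R_{\gamma'}$ by $\xi-\xi_Q$. Hence the output tends to a standard space.

For a neutral step we let $\zeta\to\infty$, so that both forms equal $\gamma$. The same argument then applies to $\tilde B=B$, with the first list of Lemma \ref{minors}.
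\end{proof}

We can now move a front across an elliptic component.

\begin{lemma}\label{move}
Let $(w,A)$ be a front at $P$, and take a step with general parameters. In each of the following cases there is a front $(w',A')$ at $Q$, with the same $\chi$, such that every nonzero element of $I(V_E)$ beyond $(w,A)$ at $P$ is beyond $(w',A')$ at $Q$.
\begin{enumerate}[(a)]
\item The step is good and $\dim A\ge\kappa$. Then $w'=w$ and $\dim A'=\dim A+\nu_w-\kappa$.
\item The step is not exceptional, and $A$ contains a flexible subspace of dimension at least $\kappa$. Then $w'$ and $\dim A'$ are as in (a), and $A'$ contains a flexible subspace of the same codimension.
\item The step is good, $\dim A<\kappa$, and $n_w,n_{w+1}\ge\kappa+m$. Then $w'=w+1$,
\[
\dim A'=\dim A+n_{w+1}-m+\nu_{w+1}-\kappa,
\]
and $A'$ contains a flexible subspace of codimension $\dim A$.
\end{enumerate}
\end{lemma}

\begin{proof}
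In (a) and (b) take for $A'$ the output of $A$, and use \eqref{nodrop}. The equations have rank $\kappa$ on $\tilde A$, by Proposition \ref{absorb} and by flexibility respectively.

In (c), Proposition \ref{absorb} gives $\K(A)=0$. So the tensors beyond $(w,A)$ have $Q$-level at least $w+1$. Those of $Q$-level at most $w+1$ map to $A$ with kernel $\K(\Lambda_{w+1})$. The step is not exceptional at $w+1$, so by Proposition \ref{standard} the output of $\Lambda_{w+1}$ is flexible of dimension $n_{w+1}-m+\nu_{w+1}-\kappa$. Take for $A'$ a subspace of the stated dimension containing all the $Q$-forms of level $w+1$. There is room for it in $\Lambda_{w+1}(\Pi')$, because $\dim A<\kappa$ and $n_{w+1}(\Pi')\ge n_{w+1}+\nu_{w+1}-1$.

In all cases $\chi$ is preserved, by \eqref{change}.
\end{proof}

\begin{remark}\label{coarse}
No step is exceptional at an even level. So if $w$ is even and $n_w\ge m+b\kappa$, part (b) carries the front $(w,\Lambda_w)$ across any $b$ consecutive steps without changing $\chi$.
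\end{remark}

\section{The ends of the chain}\label{ends}

The lowest and highest levels have $n_w<\kappa+m$, so Lemma \ref{move}(c) does not apply to them. We dispose of these levels by means of tails.

For a tail $(Y,Q,M)$ of genus $n$ of either kind, allow sections with poles of any order at $Q$. The set of levels is $\Pi=\Z_{\ge0}$ for $M$ general, and $\Pi=\Z_{\ge-1}\setminus\{n-1\}$ in the canonical case. Let $D_n(w)$ be the dimension of the space of tensors in $I$ of $Q$-level at most $w$.

\begin{lemma}\label{recursion}
One has $D_{n+1}(w)\le\max\{D_n(w)-\kappa,\ D_n(w-1)\}$. This holds for all $w$ if $M$ is general, and for $w\le n-3$ in the canonical case.
\end{lemma}

\begin{proof}
Let $A_i\subseteq\Lambda_i$ be the space of $Q$-forms of level $i$ on $Y$, so that $D_n(w)=\sum_{i\le w}\dim A_i$. Let $(E,P,Q')$ be a step with general parameters. We take it neutral in the first case, and special with $\alpha=n-1$ in the second. It is good at level $w$, and $\nu_w=0$.

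Glue $Y$ and $E$ by $xx'=t$, where $x'$ and $x$ are fixed coordinates at $Q$ and $P$. Glue the line bundles by fixed frames. In the canonical case the bundle on $E$ is $K_E(nP-(n-1)Q')$, and we use the frames $x'^{\,n-2}dx'$ and $x^{-n}dx$. They agree up to the constant $-t^{1-n}$, so the glued bundle is $K((1-n)Q')$. By semicontinuity, $D_{n+1}(w)$ is at most the dimension of the flat limit on $E$ of the corresponding spaces of tensors on the glued curves.

Let $F=\sum c_{ab}(t)x^ay^b$ be a family of such tensors, holomorphic in $t$ on the side of $E$, with limit $F_0$. On the side of $Y$, the curve and the bundle do not depend on $t$. We can therefore expand $F=\sum_it^i\,\Xi_i$ there, and each $\Xi_i$ vanishes to order $k$ on the diagonal of $(Y\setminus Q)^2$. Substituting $x=t/x'$ and $y=t/y'$ shows that $\Xi_i$ has $Q$-level at most $i$, and that its part of level $i$ is $\sum_{a+b=i}c_{ab}(0)x^ay^b$. Hence \emph{every} homogeneous part of $F_0$ at $(P,P)$ lies in the corresponding $A_i$.

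The same argument in one variable shows that limits of sections have all their exponents at $P$ in $\Pi$. They are therefore combinations of the $f_a$, $a\in\Pi$; in the canonical case we use here that the $f_a$ span the differentials on $E\setminus\{P,Q'\}$ without residues. So the flat limit maps to $\bigoplus_{i<w}A_i$ with kernel contained in $\K(A_w)$. By Proposition \ref{absorb}, its dimension is at most $D_n(w-1)+\max(0,\dim A_w-\kappa)$.
\end{proof}

\begin{proposition}\label{end}
Let $N\ge800\kappa$. There is an initial piece of chain of each of the following types:
\begin{enumerate}[(I)]
\item it uses $288\kappa+2m+1$ boxes of the first column and $\kappa-2m$ boxes of the second;
\item it uses $289\kappa$ neutral steps.
\end{enumerate}
At its last point $Q$ there is a level $w^*$, with $e^-(w^*)=0$ and $u^-(w^*)\ge34\kappa$, such that every thread on the piece has $Q$-level greater than $w^*$.
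\end{proposition}

\begin{proof}
In the range where Lemma \ref{recursion} applies, iteration gives
\begin{equation}\label{iterate}
D_{n+i}(w)\le\max_{0\le l\le i}\{D_n(w-l)-(i-l)\kappa\}.
\end{equation}

For (II), take a tail of genus $289\kappa$ and $w^*=34\kappa+k-2$. The mirror of \eqref{count} gives $e^-(w^*)=0$. The function $D_0(w)=\lfloor\max(0,w-k+2)^2/4\rfloor$ is convex on $\Z$. So in \eqref{iterate}, with $n=0$, $i=289\kappa$ and $w=w^*$, the maximum is attained at $l=0$ or $l=i$. Both values are $0$.

For (I), let $e_n(w)$ be the value of $e^-(w)$ after $n$ boxes of the first column. Then
\[
e_n(w)=\lfloor(w-k+4)^2/4\rfloor+2m-n\kappa\qquad\text{for } 0\le w\le n-3 .
\]
We claim first that $D_{40\kappa}(w)\le e_{40\kappa}(w)$ for $30\kappa\le w\le40\kappa-3$. Realize the first $40\kappa$ boxes by elliptic curves, and smooth this chain keeping the levels at its last point $Q$. The resulting bundle $M$ is of the canonical kind: with $n=40\kappa$, the bundle $M((n-2)Q)$ has degree $2n-2$ and $n$ sections.

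Let $W$ be the space of tensors in $I$ of $Q$-level at most $w$ on the smoothing. Each of the $4\kappa$ even levels $i\in[22\kappa,30\kappa)$ has $n_i\ge i/2\ge m+10\kappa$ at every node. Start from the front $(k-1,0)$. Move to each of these levels in turn by Lemma \ref{discard}, and cross ten components there by Remark \ref{coarse}. We arrive at a front $(w',A')$ and a subspace of $W$ of codimension at most $e_{40\kappa}(w')-\dim A'$, whose limit on the last component is beyond $(w',A')$ at $Q$. Filtering by $Q$-level, this subspace has dimension at most $\dim A'+\sum_{w'<i\le w}(n_i-m)$. The claim follows.

In particular $D_{40\kappa}(w)\le186\kappa^2$ for $w\le30\kappa$. Now apply \eqref{iterate} with $n=40\kappa$, $i\ge226\kappa$ and $w\le40\kappa-3$. A term with $w-l\ge30\kappa$ is at most $e_{n+i}(w)$, since $e_n$ grows by more than $\kappa$ per level in this range. A term with $-2\le w-l<30\kappa$ has $l<40\kappa$, so it is at most $186\kappa^2-(i-l)\kappa\le0$. In the remaining terms $D_n(w-l)=0$. Therefore
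\[
D_n(w)\le\max(0,e_n(w))\qquad\text{for } n\ge266\kappa,\quad w\le40\kappa-3 .
\]

Take a tail of genus $n=288\kappa+2m+1$, and put $b=\kappa-2m\le\kappa'$ and $w^*=34\kappa+k-4$. Then $e_n(w^*)=b(\kappa-1)$. Let $w\in[33\kappa,w^*]$ be the level with $e_n(w-1)\le0<e_n(w)$. All nonzero tensors in $I(V_Y)$ are beyond a front $(w,A)$ with $\dim A=e^-(w)$.

Attach $b$ elliptic components filling the first $b$ boxes of the second column. Each has fewer than $b$ straddling pairs, so it is good. By Lemma \ref{move}(a) and (c) we reach a front $(w',A')$ with $\dim A'=e^-(w')$. Each of these steps has $\nu_{w^*}=1$, so now $e^-(w^*)=0$. Since $e^-$ is strictly increasing on the levels concerned, either $w'>w^*$, or $w'=w^*$ and $A'=0$.
\end{proof}

\section{The induction along the chain}\label{induction}

We construct the two halves of the chain from the middle outwards.

\begin{proposition}\label{half}
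Let $N\ge800\kappa$. Consider a node at which the filled boxes form an initial segment in column order. Assume that either
\begin{enumerate}[(I)]
\item the last two columns are empty, or
\item $s\le3$ and at least $4N$ neutral steps remain.
\end{enumerate}
Let $(w,A)$ be a front with $u^+(w)\le N+2$ and $\chi(w,A)\le0$, such that $A$ is standard or $\dim A\le\kappa$. Then the part of the chain to the right of the node can be chosen so that no thread on it is beyond $(w,A)$ at its first point $P$.
\end{proposition}

\begin{proof}
We finish the chain with the mirror image of the piece of the same type in Proposition \ref{end}. At the first point of this piece all threads have $P$-level less than some $w^*$, where $e^+(w^*)=0$ and $u^*:=u^+(w^*)\ge34\kappa$. Call the remaining steps outside this piece \emph{available}. We move the front across them, keeping $\chi\le0$. The number $u=u^+(w)$ never increases, and it drops at each change of level. We continue as long as $u>u^*$ and there are available steps.

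Either way of stopping proves the proposition. If $u\le u^*$, make the remaining steps in any admissible order. By \eqref{nodrop}, a thread beyond the front reaches the final piece with level at least $w$, and $w\ge w^*$. This is impossible. If the steps run out while $u>u^*$, then
\[
0\ge\chi=\dim A+\sum_{w<i<w^*}(n_i-m).
\]
The terms of the sum are positive, so $A=0$ and $w=w^*-1$. Again no thread is beyond the front.

\smallskip
\emph{The rule.} We shall check that the hypothesis of \eqref{estimate} holds throughout. Then
\begin{equation}\label{room}
n_w,\,n_{w+1}\ge5\kappa\qquad\text{and}\qquad u^2\le8\kappa g^+ .
\end{equation}
If $\dim A\le2\kappa-2$ we make a good step, using Lemma \ref{move}(a) or (c). We call it a \emph{closing} step. After at most two of them the level changes. If $\dim A\ge2\kappa-1$ we make a \emph{free} step, which may be any non-exceptional step. Lemma \ref{move}(b) applies to it, because until the first closing step of a level $A$ contains a flexible subspace of codimension less than $\kappa$.

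Each level takes at most $u/10+1$ steps, since $\dim A\le u/2$ and $\kappa\ge6$. Each level after the first begins with $\dim A\ge3\kappa$, hence with at least two free steps. The lower member of a straddling pair is one of the $u$ largest elements of $\Pi$. Therefore
\begin{equation}\label{straddle}
\text{a box in row $i$ has at most $\max(0,\,i+u-N)$ straddling pairs.}
\end{equation}

In case (I) we first use up all neutral steps. From then on, and from the start in case (II), a free step fills the next available box in column order. If this box is exceptional, we say that its column is \emph{blocked}, and we make a \emph{substitute} step instead. A column is blocked at one level at most. Indeed, afterwards its $\alpha$ grows by at least two per level, so that $2\alpha+1>w$ at all later odd levels. It remains to provide the closing and substitute steps.

\smallskip
\emph{Case} (II). We use neutral steps for both, and for all steps once the boxes are exhausted. Until then at most $2(N+2)+3((N+2)/10+1)\le4N-289\kappa$ of them are needed. The set $\Pi$ is an interval with at most three integers removed, and $u\le N+2$, so \eqref{estimate} applies. For the same reason it applies during the initial neutral steps of case (I).

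\smallskip
\emph{Case} (I), \emph{while at least five columns are incomplete.} Ignore the last column, and let $i_0$ be the lowest row with an empty box. A closing step fills the first empty box of row $i_0$. A substitute fills the next box of the second incomplete column.

The two columns preceding the last receive only closing steps, and there are at most two of these per level. So $i_0$ is at most the number of changes of level so far, and
\[
i_0\le N+2-u .
\]
Hence the closing box is available, and it is good by \eqref{straddle}.

When the first incomplete column becomes blocked, we have $\max\Pi-\alpha=u/2$, so that column has at least $N-u/2$ filled boxes. The second has so far received only closing steps, so it has at most $i_0+1\le N+3-u$. It can therefore take $u/10+1$ further steps. They are not exceptional, since their $\alpha$ differs from that of the blocked column.

Finally, among the incomplete columns only the first two have filled boxes above row $i_0$. So the $N-1-i_0\ge u-3$ largest elements of $\Pi$ form an interval with at most two integers removed, and \eqref{estimate} applies.

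\smallskip
\emph{Case} (I), \emph{when at most four columns are incomplete.} Now $\Pi$ is an interval with at most four integers removed, so \eqref{estimate} applies. Let $u_1$ be the value of $u$ when this stage begins. Since $g^+\le4N$, \eqref{room} gives $u_1\le N/5$. For closing and substitute steps we fill the first empty box in the lowest incomplete row of the whole rectangle.

As long as another column has available boxes, the last column receives only such steps. Their number is at most $2u_1+3(u_1/10+1)\le3u_1$. So the row used has index at most $3N/5$. The box is thus available, and it is good by \eqref{straddle}. Afterwards only the last column moves. By \eqref{room} it has at least $g^+-\kappa>u$ empty boxes, so its steps are good by \eqref{straddle}.
\end{proof}

\begin{theorem}\label{dimension}
Let $k\ge4$, and assume $N\ge800\kappa$ or $g\ge4800N$. For a general curve $X$ and a general $L\in W^r_d(X)$, one has $\dim I_k(L)\le\max(0,e)$.
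\end{theorem}

\begin{proof}
We distinguish three cases.

\smallskip
\emph{First case: $N<800\kappa$ and $g\ge4800N$.} Use elliptic components only, and start from the front $(0,\Lambda_0)$. At each step replace $A$ by its output, which never increases the dimension. Two consecutive steps cannot both be exceptional at the same level. By Proposition \ref{absorb}, together they reduce $\dim A$ to zero or lower it by at least $\kappa'-1\ge\kappa/3$. Since $\dim\Lambda_w\le400\kappa$, after $2400$ steps we have $A=0$, and we pass to $(w+1,\Lambda_{w+1})$. After $2N-1$ such rounds $w>2\max\Pi$. So there are no threads, and $I(V)=0$.

\smallskip
\emph{Second case: $N\ge800\kappa$, $s\le3$ and $g<11N$.} Again use elliptic components only. Each even $w\in[N/2,3N/4]$ has $n_w\ge N/4\ge m+100\kappa$ at every node, and there are at least $N/8-1>g/100$ such levels. Start from $(k-1,0)$, where $\chi=e$, and cross the whole chain by Lemma \ref{discard} and Remark \ref{coarse}. We get a front $(w,A)$ at the last marked point, and a subspace of $I(V)$ of codimension at most $e-\chi(w,A)$ whose limit is beyond it. This subspace has dimension at most $\dim A+\sum_{i>w}\dim\Lambda_i=\chi(w,A)$. Hence $\dim I(V)\le e$.

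\smallskip
\emph{Third case: $N\ge800\kappa$, and $s\ge4$ or $g\ge11N$.} We first choose the numerical data of a middle node, by means of a provisional order of the steps. If $s\ge4$, take the first two columns, then the neutral steps, then the other columns, and consider the nodes with $2N\le g^-\le g-2N$. If $s\le3$, take the neutral steps first, and consider the nodes with $4N\le g^-\le g-7N$. At each of these nodes, both the right half and the mirror of the left half satisfy (I) or (II) of Proposition \ref{half}.

At these nodes $\Pi$ is an interval with at most one integer removed. So $u^-+u^+\in\{2N,2N+2\}$, and $n_w\ge\kappa+m$ on the range of levels with $u^-,u^+\ge4\kappa$. On this range $e^-$ increases and $e^+$ decreases. By \eqref{count} and $c\le g^+$, we have $e^+<0$ where $u^+=4\kappa$, and likewise for $e^-$.

At the first node, \eqref{estimate} shows that there is a level $w$ in this range with
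\[
e^-(w-1)\le0<e^-(w),
\]
and that $u^-(w)<N$. Follow the level defined by these inequalities from node to node. By \eqref{change}, each step leaves it fixed or raises it by one, and it can rise only if $e^-(w)\le\kappa$. Stop at the first node where $u^-(w)\ge N$ and the next step raises $w$. If there is no such node, stop at the last one. The number $u^-(w)$ grows by one when $w$ rises and by two when a column is begun. A level lasts fewer than $N$ steps, so at most one column is begun during it. Hence $u^-(w)\le N+2$ up to the node where we stop. We fix this node.

Let $B\subseteq\Lambda_w$ be standard of dimension $-e^-(w-1)$. Construct the left half by the mirror of Proposition \ref{half}, applied to $(w,B)$. Every thread on this half has $Q$-level at least $w$ at the middle node, and none has its $Q$-form in $B$.

The $Q$-forms of minimal level of the threads, together with $0$, form a vector space. This follows by induction on the components: the tensors which extend a thread to the next component are exactly the nonzero ones beyond the front so obtained, and this is a linear condition. Therefore all threads on the left half are beyond a front $(w,A)$ with
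\[
\dim A=\dim\Lambda_w-\dim B=e^-(w),\qquad\text{so that}\quad\chi(w,A)=e .
\]

If $e\le0$, put $(w',A')=(w,A)$. If $e>0$, choose $(w',A')$ as in Lemma \ref{discard} with $\chi(w',A')=0$, taking $A'$ standard if $w'>w$. This is possible because $e^+<0$ where $u^+=4\kappa$.

We check that $(w',A')$ satisfies the hypotheses of Proposition \ref{half}. If we stopped because $w$ was about to rise, then $\dim A\le\kappa$ and $u^+(w)\le N+2$, which suffices. Otherwise $g^+\le7N$ and $u^+(w)\ge N-2$. By \eqref{estimate}, $e^+>0$ at the level with $u^+=N-4$. So $e>0$, $w'>w$ and $u^+(w')<N$, which also suffices.

Construct the right half by Proposition \ref{half}, and smooth the whole chain. By Lemma \ref{discard}, $I(V)$ has a subspace of codimension at most $\max(0,e)$ whose threads are beyond $(w',A')$. There are no such threads, so this subspace is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
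Take $k=2j$ for $\mu_{L,j}$ and $k=2j+1$ for $w_{L,j}$. Then $800\kappa\le2000j^2$, so Theorem \ref{dimension} applies. If $e\le0$, the kernel $I_k(L)$ is zero.

Suppose $e\ge0$. The Gieseker--Petri theorem \cite{Gi} gives $H^1(L^2)=0$, so $h^0(L^2\otimes K_X^i)=2d+(2i-1)(g-1)$ for all $i\ge0$. Thus $\dim I_k(L)-e$ is the sum of the coranks of the maps $I_i(L)\to H^0(L^2\otimes K_X^i)$ with $i\le k-2$ and $i\equiv k\pmod2$. Since $\dim I_k(L)\le e$, all these maps are surjective.
\end{proof}

\appendix

\section*{Appendix: two Chebyshev systems}

We keep the functions $W_p$ from the proof of Lemma \ref{minors}.

\begin{lemma}\label{cheb}
A nontrivial real combination of $W_1,\dots,W_{k-2}$ has at most $k-3$ positive zeros. A nontrivial real combination of $W_0,\dots,W_{k-2}$ has at most $k-2$.
\end{lemma}

\begin{proof}
The $W_p$ are linearly independent, because $t$ is transcendental over $\C(e^t)$ and the $\varphi^{(p)}$ have poles of distinct orders. Put
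\[
x=e^t,\quad y=\cosh t,\quad a=\frac{k-1}2,\quad
\Psi_p=\bigl(2\sinh\tfrac t2\bigr)^{k-1}W_p,\quad
\D=\prod_{i=1}^{k-2}\Bigl(\frac d{dt}+a-i\Bigr).
\]
For $p\ge1$ the function $\Psi_p$ is odd. Apart from a possible factor $t$, it is a combination of $x^{1-a},\dots,x^{k-2-a}$, so $\D^2\Psi_p=0$. By Rolle's theorem, a nonzero solution of this equation has at most $2k-5$ real zeros. An odd one therefore has at most $k-3$ positive zeros. This is the first assertion.

Now suppose that $\Psi=\Psi_0+\sum_{p\ge1}b_p\Psi_p$ has $k-1$ positive zeros. For $t>0$ we have $\Psi_0=t^{1-\epsilon}x^{-a}(x-1)^{k-2}$. Its odd extension $t^{1-\epsilon}e^{-|t|/2}(2\sinh\frac t2)^{k-2}$ is of class $C^{k-2}$. So the odd extension of $\Psi$ has at least $2k-1$ real zeros, and $\D\Psi$ has at least $k+1$. Since $\D\Psi$ is even or odd, at least $m+\epsilon$ of its zeros are positive.

The functions
\[
x^{-1}=\frac1\pi\int_{-1}^1\frac{\sqrt{1-z^2}}{y-z}\,dz,\qquad
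\frac t{\sinh t}=\int_0^\infty\frac{dz}{y+\cosh z}
\]
are strictly completely monotone in $y>1$: their $n$-th derivatives have sign $(-1)^n$. This property is preserved by products and by positive combinations. By Rolle's theorem, such a function plus a polynomial in $y$ of degree less than $n$ has at most $n$ zeros.

If $k$ is odd, then for $t>0$ the function $\D\Psi$ is $(k-2)!\,x^{-m}$ plus a polynomial in $y$ of degree less than $m$. So it has at most $m$ positive zeros, a contradiction.

If $k$ is even, then for $p\ge1$ the quotient $\D\Psi_p/\sinh\frac t2$ is a polynomial in $y$ of degree less than $m-1$. Expanding $(x-1)^{k-2}$ gives
\[
\D\Psi_0=(k-2)!\,x^{-a}\Bigl(t+\sum_{i=1}^{k-2}\frac{x^i-1}i\Bigr).
\]
Hence
\[
\frac{\D\Psi_0}{2(k-2)!\sinh\frac t2}=\frac{x^{1-m}+x^{-m}}2\cdot\frac t{\sinh t}+\sum_{l=1-m}^{m-2}c_lx^l,
\qquad c_l=\sum_{i=l+m}^{k-2}\frac1i .
\]
Modulo polynomials in $y$ of degree less than $m-1$, we may drop the constant term of the sum and replace $x^l$ by $-x^{-l}$ for $0<l\le m-2$. The $c_l$ are positive and decreasing, so the sum becomes a positive combination of negative powers of $x$. Thus $\D\Psi$ has at most $m-1$ positive zeros, again a contradiction.
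\end{proof}

\end{document}
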